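# A short proof of the multivariate central limit theorem for strong Rayleigh laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Liggett and Pemantle proved that random vectors with real stable generating polynomials are asymptotically Gaussian, under a condition relating the variance to the degree. Michelen and Sahasrabudhe later removed that condition. We give an elementary one-page proof of the stronger statement. Factoring the generating polynomial in one variable at a time shows that any limiting cumulant generating function is quadratic in each variable separately. Convexity then forces it to be a quadratic form.

## 1. The theorem and its earlier proofs

Let $X$ be a random vector taking finitely many values in $\mathbb Z_{\ge 0}^d$. Its *generating polynomial* is
$$f(z_1,\dots,z_d)=\sum_{r}\mathbb P(X=r)\,z_1^{r_1}\cdots z_d^{r_d}.$$
It is *real stable* if it has no zero in $\mathbb H^d$, where $\mathbb H$ is the open upper half-plane. For $\{0,1\}^d$-valued vectors this is the strong Rayleigh property of Borcea, Brändén and Liggett [3].

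**Theorem 1.** *Fix $d\ge1$. For each $n$, let $X_n$ be a random vector taking finitely many values in $\mathbb Z_{\ge0}^d$, with real stable generating polynomial $f_n$ and covariance matrix $A_n$. Suppose that $0<s_n\to\infty$ and $s_n^{-2}A_n\to A$, where $A$ may be singular. Then*
$$W_n:=\frac{X_n-\mathbb E X_n}{s_n}\longrightarrow N(0,A)\quad\text{in distribution.}$$

### Previous results

The main theorem of Ghosh, Liggett and Pemantle [5, Theorems 2.1 and 2.1′] is Theorem 1 with the additional hypothesis $M_n^{1/3}/s_n\to0$, where $M_n$ bounds the degree of $f_n$ in each variable. Michelen and Sahasrabudhe weakened this hypothesis to $s_n>M_n^{\varepsilon}$ in [8] and removed it in [9].

These proofs all follow the plan of [5].

1. For a positive integer vector $a$, stability gives a zero-free sector for $f_n(z^{a_1},\dots,z^{a_d})$, the generating polynomial of $a\cdot X_n$.
2. A univariate central limit theorem for polynomials with a zero-free region is applied to $a\cdot X_n$.
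3. Only positive rational directions have been treated, so a strengthened Cramér–Wold theorem is used to obtain the joint limit.

Most of the work lies in the second step, because the polynomial there need not be real-rooted. In [5] this step is a theorem of Lebowitz, Pittel, Ruelle and Speer [7]. In [8] it uses estimates on cumulants of all orders and Marcinkiewicz's theorem. In [9] it is a sharp normal approximation theorem, proved by a detailed study of harmonic functions.

Eremenko and Fryntov [4] gave a much shorter proof of that last theorem, using the Phragmén–Lindelöf principle, a reflection argument and a Poisson kernel estimate. Their proof, combined with the first and third steps above, is the simplest earlier route to Theorem 1 that I know.

### What is new

The contribution of this note is a proof that needs none of these three steps. It uses no projections, no Cramér–Wold theorem and no earlier central limit theorem. The degree of $f_n$ never appears. All dimensions, and singular and nonsingular $A$, are treated together.

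Besides calculus and the basic properties of moment generating functions, the proof uses three textbook facts (for the last two, see [2, §§25, 29]).

- **Hurwitz's theorem.** A locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero.
- **Tightness.** If a sequence of random vectors is bounded in $L^2$, then every subsequence has a further subsequence that converges in distribution.
- **Uniform integrability.** If $Y_n\to Y$ in distribution and $\sup_n\mathbb E Y_n^2<\infty$, then $Y$ is integrable and $\mathbb EY_n\to\mathbb EY$.

The proof also works under a hypothesis strictly weaker than stability, as shown in Section 3. It concerns the limit theorem only, and does not reprove the univariate error bounds of [4, 7, 9].

### Credit for the ingredients

Factoring a real-rooted generating polynomial to prove asymptotic normality is Harper's method [6]. The fact that stability survives fixing variables at real values is standard [3]. The inequality $|h'''|\le h''$ for logistic functions, and its integration, appear in Bach's work on self-concordance [1]. Showing that a limiting cumulant generating function is a polynomial, and then bounding its degree, is a familiar strategy. In [8] the degree bound comes from Marcinkiewicz's theorem, whereas here it comes from convexity.

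## 2. Proof of Theorem 1

Write $e_1,\dots,e_d$ for the standard basis of $\mathbb R^d$ and $|\cdot|$ for the Euclidean norm. For $t\in\mathbb R^d$ put
$$L_n(t)=\log\mathbb E e^{t\cdot W_n}=\log f_n\big(e^{t_1/s_n},\dots,e^{t_d/s_n}\big)-\frac{t\cdot\mathbb EX_n}{s_n}.$$
This function is smooth. It is convex by Hölder's inequality and nonnegative by Jensen's inequality. At the origin its value and gradient vanish, and its Hessian is $s_n^{-2}A_n$. Choose a constant $B$ that bounds the diagonal entries of all the matrices $s_n^{-2}A_n$.

### Step 1. One variable at a time

We claim that
$$|\partial_j^3L_n(t)|\le s_n^{-1}\,\partial_j^2L_n(t)\qquad(t\in\mathbb R^d,\ 1\le j\le d).\tag{1}$$

In $f_n$, fix $z_k=e^{t_k/s_n}$ for all $k\ne j$, and call the resulting polynomial in the remaining variable $g$. It is positive on $(0,\infty)$. Adding $i\varepsilon$ to each fixed value, with $\varepsilon>0$, gives by stability a polynomial with no zeros in $\mathbb H$. Letting $\varepsilon\downarrow0$, Hurwitz's theorem shows that $g$ has no zeros in $\mathbb H$. Since $g$ has real coefficients, all its zeros are real. Thus
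$$g(z)=c\prod_m(z+r_m),\qquad c>0,\quad r_m\ge0,$$
where the product may be empty.

Put $h(x)=\log g(e^x)$ and $p_m(x)=e^x/(e^x+r_m)\in(0,1]$. Then $h'=\sum_m p_m$ and $p_m'=p_m(1-p_m)$, so
$$h''=\sum_m p_m(1-p_m),\qquad h'''=\sum_m p_m(1-p_m)(1-2p_m).$$
Hence $|h'''|\le h''$. As a function of $t_j$ alone, $L_n(t)$ is $h(t_j/s_n)$ plus an affine function, and (1) follows.

### Step 2. A quadratic upper bound

Let $\ell(x)=L_n(xe_j)$. By (1), both functions $x\mapsto e^{-x/s_n}\ell''(\pm x)$ are nonincreasing. Therefore $\ell''(x)\le Be^{|x|/s_n}$ for all real $x$. Since $\ell(0)=\ell'(0)=0$, Taylor's theorem gives $\ell(x)\le\frac B2x^2e^{|x|/s_n}$.

The point $t$ is the average of the $d$ points $d\,t_je_j$. By convexity,
$$0\le L_n(t)\le\frac1d\sum_{j=1}^dL_n(d\,t_je_j)\le\frac{Bd}{2}\,|t|^2\,e^{d|t|/s_n}.\tag{2}$$

### Step 3. Passing to the limit

Since $\mathbb E|W_n|^2\le Bd$, by tightness it suffices to show that every subsequential limit in distribution is $N(0,A)$. Pass to a subsequence along which $W_n\to W$.

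By (2), $\sup_n\mathbb Ee^{t\cdot W_n}<\infty$ for every $t$. The inequality $e^{R|w|}\le\sum_{\sigma\in\{\pm1\}^d}e^{R\sigma\cdot w}$ then gives $\sup_n\mathbb Ee^{R|W_n|}<\infty$ for every $R>0$. So for each $t$ and each monomial $w^\alpha$, the variables $W_n^\alpha e^{t\cdot W_n}$ are bounded in $L^2$. By uniform integrability,
$$\mathbb E\big[W_n^\alpha e^{t\cdot W_n}\big]\longrightarrow\mathbb E\big[W^\alpha e^{t\cdot W}\big],$$
and the limit is finite.

These expectations are the moment generating functions and their partial derivatives. Thus $L(t)=\log\mathbb Ee^{t\cdot W}$ is finite and smooth on $\mathbb R^d$, and $L_n\to L$ pointwise together with all partial derivatives. In particular, the Hessian of $L$ at the origin is $A$. Letting $n\to\infty$ in (1) and (2) gives
$$\partial_j^3L\equiv0\quad(1\le j\le d),\qquad\quad 0\le L(t)\le\frac{Bd}{2}|t|^2.\tag{3}$$

### Step 4. Identifying the limit

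A partial derivative of order $2d+1$ involves some variable at least three times. By (3), all such derivatives of $L$ vanish, so $L$ is a polynomial.

For each fixed $t$, the polynomial $x\mapsto L(xt)$ lies between $0$ and a constant multiple of $x^2$ on all of $\mathbb R$, again by (3). It is therefore itself a multiple of $x^2$. So $L$ is a quadratic form. Its Hessian is $A$, and hence
$$\mathbb Ee^{t\cdot W}=\exp\big(\tfrac12\,t^{\mathsf T}At\big)\qquad(t\in\mathbb R^d).$$
An everywhere finite moment generating function determines the law, so $W\sim N(0,A)$. $\qquad\blacksquare$

## 3. What else the proof gives

Gaussian marginals alone do not imply a Gaussian joint law. Working one coordinate at a time succeeds here because (1) holds at every $t$. It controls each marginal under every exponential tilt of the joint law.

Stability was used only to obtain (1), and the constant in (1) does not matter. This gives the following extension.

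**Theorem 2.** *In Theorem 1, real stability can be replaced by the following condition: whenever all but one of the variables of $f_n$ are fixed at positive real values, the resulting univariate polynomial has no zero with positive real part. Moreover, all mixed moments of $W_n$ converge to those of $N(0,A)$.*

*Proof.* Define $g$ and $h$ as in Step 1. Pairing conjugate zeros writes $g$ as a positive constant times a product of linear and quadratic polynomials with nonnegative coefficients.

For one such factor $q(z)=q_0+q_1z+q_2z^2$ and a real $x$, let $Y\in\{0,1,2\}$ have the law
$$\mathbb P(Y=k)=\frac{q_ke^{kx}}{q(e^x)}.$$
The second and third derivatives of $\log q(e^x)$ are $\mathbb E(Y-\mathbb EY)^2$ and $\mathbb E(Y-\mathbb EY)^3$. Since $|Y-\mathbb EY|\le2$, summing over the factors gives $|h'''|\le2h''$.

Thus (1) holds with $2/s_n$ in place of $1/s_n$. Steps 2–4 apply with the same replacement in the exponential factors of Step 2. Convergence of moments is the case $t=0$ of the convergence of expectations in Step 3. $\qquad\blacksquare$

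By Step 1, the condition of Theorem 2 holds for real stable generating polynomials. It also holds for Hurwitz stable ones, which by definition have no zero when all variables have positive real part. That case was also treated in [9].

The condition is strictly weaker than both properties. For example, $\big((1+z_1z_2z_3)/2\big)^n$ satisfies it, but vanishes at $z_1=z_2=z_3=e^{i\pi/3}$, and so is neither real stable nor Hurwitz stable.
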